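\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Str}{\operatorname{Supertrace}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Comm}{[\Omega,\chi]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\begin{center}
{\LARGE A Universal Gauge-Fixing Fermion\\[4pt] for BRST Quantisation}\\[14pt]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A single explicit formula gives a gauge-fixing fermion $\chi$ for every system of first class constraints which is regular in the minimal ghost sector. It is proved that the supertrace of $\exp(-t(H+\Comm))$ exists and equals the trace of $\exp(-tH)$ over physical states, whether or not there is a Gribov problem. No gauge condition, vanishing of cohomology or spectral gap is assumed. Regularity is verified for compact gauge groups, for constraints linear in the momenta with structure functions on a compact configuration space, and for proper cocompact actions of arbitrary connected Lie groups.
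\end{abstract}

The canonical method of Batalin, Fradkin and Vilkovisky (BFV) \cite{FV,BV,Hen} quantises a system with Hamiltonian $H(p,q)$ and $m$ first class constraints $T_a(p,q)$ without solving the constraints. One adjoins Lagrange multipliers $l^a$ with their momenta, and anticommuting conjugate pairs $(\eta^a,\pi_a)$ and $(\theta^a,\phi_a)$. States will here be functions $f(q,l,\eta,\theta)$, with $\pi_a=\partial/\partial\eta^a$ and $\phi_a=\partial/\partial\theta^a$, and the ghost number of a state will be its degree in $\eta$ and $\theta$. (The counting used in \cite{Rog97} is lower by $m$, and is discussed after the proof.) With a phase absorbed in $\theta^a$, and $\partial_a=\partial/\partial l^a$, the BRST charge is
\begin{equation}
\Omega=d+\theta^a\partial_a,\qquad d=T_a\eta^a+\text{terms containing }\pi,\qquad d^2=0 .
\end{equation}
We take $H$ to include whatever ghost terms make it commute with $d$. The path integral over closed paths in imaginary time $t$ stands for the supertrace of $\exp(-t(H+\Comm))$, where the bracket is graded and the gauge-fixing fermion $\chi$ has ghost number $-1$. The method is justified when this supertrace exists and equals the trace of $e^{-tH}$ over the space $\Ph$ of physical states.

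Rogers \cite{Rog97} gave two conditions for this. First, $\Comm$ is to be invertible away from the non-exact states of ghost number zero, so that there is no other cohomology. Secondly, the spectrum of $H+\Comm$ is to be discrete and to tend to infinity. These conditions test a given fermion but do not supply one, and she left open whether there is a general method for systems with a Gribov problem. In \cite{Rog99} she found a fermion, with a state space adapted to it, for one model with a single constraint. Govaerts and Scholtz \cite{GS} gave an admissibility test for a class of simple systems. The conventional fermion can fail when Gribov copies are present \cite{SS}, and the related BRST inner product survives in some such models but not in others \cite{DSS}.

The first condition is the main obstacle. For a compact connected group with Lie algebra $\mathfrak g$, the cohomology of $d$ is $H^*(\mathfrak g)\otimes\Ph$. Tensoring with a fixed space of multiplier states does not remove the factor $H^*(\mathfrak g)$, whose Euler characteristic vanishes. This is the Hamiltonian form of Neuberger's zero \cite{Neu}. Grensing \cite{Gre} argued that the unwanted cohomology can be removed only by introducing a thermodynamic potential for the ghosts. Other remedies replace BRST gauge fixing by a projection operator \cite{Kla}, or use a singular gauge-fixing potential in abelian lattice models \cite{SB}.

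This paper shows that the first condition need not be assumed, and that a condition of the second kind is needed only in the minimal sector. The BRST charge and the field content are left unchanged. One multiplier is given a weight which depends on whether ghosts $\eta$ are present, and this removes all the higher cohomology. The mechanism is borrowed from the truncation of $L^2$ cohomology on cones and warped products, due to Cheeger \cite{Che} and Zucker \cite{Zuc}, combined with Witten's deformation \cite{Wit}. The use of an adjoint of $\Omega$ as gauge-fixing fermion is also known \cite{Rog05}. What is new, to our knowledge, is the fermion (\ref{chi}) and the proof that it gives the physical trace in this generality. In particular $H$ need not commute with $\chi$, which matters for structure functions and non-compact groups.

We begin with the hypotheses. Let $\D=\D^0\oplus\dots\oplus\D^m$ be a space of minimal states $f(q,\eta)$, graded by degree in $\eta$. Give it a positive definite inner product making the degrees orthogonal, and let $\Cc$ be the completion. Suppose that $d$ and $H$ act on $\D$ and have formal adjoints $\delta$ and $H^\dagger$ there, and that $H$ preserves degree. The physical states are the normalisable solutions of $T_au=0$, that is,
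\[
\Ph=\{u\in\Cc^0:\ \ip{u}{\delta v}=0\text{ for all }v\in\D\}.
\]
Let $\Pi=\prod_a\pi_a\eta^a$ be the projection onto degree zero, and put
\[
H_\sigma=H+[d,\delta]+(\sigma-1)[d,\Pi\delta],\qquad\sigma\ge1 .
\]
Throughout, $C$ denotes a constant which may vary from line to line. The system is called \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] \emph{There is a Hilbert space $V$, continuously embedded in $\Cc$, in which $\D$ is dense and the degrees are orthogonal, and there are $\gamma,c_0>0$, such that on $\D$}
\begin{gather*}
|\ip{Hu}{v}|\le C\|u\|_V\|v\|_V,\qquad \|du\|+\|\delta u\|\le C\|u\|_V,\\
\re\ip{(H_1+c_0)u}{u}\ge\gamma\|u\|_V^2 .
\end{gather*}
\item[(R2)] \emph{The self-adjoint operator $B$ with quadratic form $\|u\|_V^2$ has discrete spectrum, and its number of eigenvalues below $E$ is bounded by a polynomial in $E$.}
\item[(R3)] \emph{For each $\sigma\ge1$ the space $(H_\sigma+c_0)\D$ is dense in $\Cc$.}
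\end{itemize}
These are the usual properties of a strongly elliptic operator on a closed manifold, and they place no restriction on the cohomology of $d$. Hamiltonians will be defined through their forms. A form which is bounded on $V$, and coercive after a constant is added, then gives an isomorphism of $V$ onto its dual $V^*$ and a holomorphic semigroup \cite[Chapters VI and IX]{Kato}.

Now write $x=l^1$ and define
\begin{align}
U&=\sum_{a=1}^m\cosh l^a-(1-\Pi)\,e^x, \label{U}\\
\chi&=\delta+\bigl(\exp(2e^x)-1\bigr)\Pi\delta+\phi_a\bigl(2\,\partial_aU-\partial_a\bigr). \label{chi}
\end{align}
This fermion contains no gauge condition, Green's function or projection onto $\Ph$. It is a differential operator whenever $\delta$ is.

Test states are finite sums of products of elements of $\D$, functions in $C_c^\infty(\Real^m)$ and monomials in $\theta$, the monomials being orthonormal. The state space $\Hh$ is their completion in the norm $\|u\|^2=\int\|e^{-U}u(l)\|^2\,d^ml$. In this space $\chi$ is the formal adjoint of $\Omega$. We also write $d$ and $\Omega$ for the closures of these operators, and let $W\subset\Hh$ be the completion of the test states in the norm
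\[
\|u\|_W^2=\int\|e^{-U}u(l)\|_V^2\,d^ml+\|\Omega u\|^2+\|\chi u\|^2 .
\]
Cohomology will mean $\ker\Omega/\overline{\operatorname{im}\Omega}$, and $\Ph$ is regarded as a space of states independent of $l$ and $\theta$.

\begin{theorem}
Let the system be regular, and let $L=H+\Comm$ with $\chi$ given by (\ref{chi}).
\begin{itemize}
\item[(a)] The cohomology of $\Omega$ is $\Ph$ at ghost number zero and vanishes at all other ghost numbers.
\item[(b)] For every $t>0$ the operator $e^{-tL}$ is of trace class, and
\begin{equation}
\Str_{\Hh}\bigl(O\,e^{-tL}\bigr)=\Tr_{\Ph}\bigl(O\,e^{-tH}\bigr) \label{main}
\end{equation}
for $O=1$, and for every bounded degree-preserving operator $O$ on $\Cc$ which commutes with $d$.
\item[(c)] Part (b) remains true when $\chi$ is replaced by $\chi+\xi$, where $\xi$ has ghost number $-1$ and, for each $\epsilon>0$, $\|\xi u\|+\|\xi^\dagger u\|\le\epsilon\|u\|_W+C_\epsilon\|u\|$. In particular any bounded $\xi$ is allowed.
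\end{itemize}
\end{theorem}

The proof rests on five observations. The first is the Lefschetz formula of Schwarz \cite{Sch}, in a form which needs neither self-adjointness nor a closed range.

\begin{lemma}\label{lef}
Let $T$ be a trace class operator of ghost number zero with $T\Omega\subset\Omega T$. Then its supertrace equals that of the operator it induces on cohomology.
\end{lemma}
\begin{proof}
The graph of $\Omega$ is a closed subspace invariant under $T\oplus T$. Since the resolvent set of $T$ is connected, the graph is also invariant under the resolvents. Hence the Riesz projection $P_z$ of each eigenvalue $z\ne0$ commutes with $\Omega$. Its range $\mathcal E_z$ is finite dimensional, so it is already the image of the dense domain of $\Omega$, and is a subcomplex.

If $u\in\mathcal E_z$ is a limit of states $\Omega w_n$, then $u=\lim\Omega P_zw_n\in\Omega\mathcal E_z$. So the cohomology of $\mathcal E_z$ embeds in that of $\Omega$. Its image is the range of the projection induced by $P_z$, which is the generalised $z$-eigenspace of the induced operator. This eigenspace therefore has the same graded dimension as $\mathcal E_z$. The induced operator is a compression of $T$, so is of trace class. By Lidskii's theorem the trace of such an operator is the sum of its eigenvalues with algebraic multiplicity, and the result follows.
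\end{proof}

The second observation gives the precise meaning of $H$ on $\Ph$.

\begin{lemma}\label{min}
If $u\in V$, and the element $H_\sigma u$ of $V^*$ lies in $\Cc$, then $du\in V$ and $\|du\|_V\le C\|(H_\sigma+c_0)u\|$, with $C$ independent of $\sigma\ge1$. For $c\ge c_0$ the resolvent $r=(H_1+c)^{-1}$ preserves $\Ph$, and $\Ph$ is the kernel of $d$ in degree zero.
\end{lemma}
\begin{proof}
The operator $H_\sigma$ commutes with $d$, and $H_\sigma-H_1\ge0$. So for $u\in\D$
\[
\gamma\|du\|_V^2\le\re\ip{(H_\sigma+c_0)u}{\delta du}\le C\|(H_\sigma+c_0)u\|\,\|du\|_V .
\]
For general $u$, use (R3) to choose $u_n\in\D$ with $(H_\sigma+c_0)u_n\to(H_\sigma+c_0)u$. Coercivity gives $u_n\to u$ in $V$, and the estimate shows that $du_n$ converges in $V$.

If $f\in\Ph$ then $d\,rf\in V$, and $\ip{(H_1+c)d\,rf}{v}=\ip{f}{\delta v}=0$ for all $v\in\D$. Hence $d\,rf=0$. As $c\,rf\to f$ when $c\to\infty$, also $f\in\ker d$. The converse inclusion is immediate.
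\end{proof}

Thus $H_1$ restricts to the generator of a semigroup on $\Ph$. Since $[d,\delta]$ vanishes there, this generator acts as $H$, and it is the operator meant in (\ref{main}).

The third observation is the calculation of the cohomology. Let $d_0$ be the part of $d$ acting on degree zero. Let $M$ be the self-adjoint operator equal to $d_0^*d_0$ in degree zero, to $d_0d_0^*$ in degree one, and to zero otherwise. On $\D$ it equals $[d,\Pi\delta]$. Its kernel is $\Ph\oplus\Cc'$, with $\Cc'$ in positive degrees, and the projections $P$ and $P'$ onto the two summands commute with $d$. In degree zero and in positive degrees respectively, $U$ reduces to
\[
U_0=\cosh x+\sum_{a\ge2}\cosh l^a,\qquad U_1=-\sinh x+\sum_{a\ge2}\cosh l^a .
\]

\begin{lemma}\label{coh}
Part (a) of the theorem holds.
\end{lemma}
\begin{proof}
For one variable with weight $e^{-2w}$, the Laplacian of $\theta\partial$ is unitarily equivalent to $-\partial^2+w'^2-w''$ on states without $\theta$, and to $-\partial^2+w'^2+w''$ on states with $\theta$. These two operators have the same non-zero spectrum. For $w=\cosh$ the second is at least $1$, and the constant state is the only zero mode. For $w=-\sinh$ both are at least $3/4$.

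Multiplying the adjoint of $\theta^a\partial_a$ by the Green's operator therefore gives odd operators $\kappa_0$ and $\kappa_1$, acting on $l$ and $\theta$ alone and bounded for the weights $e^{-2U_0}$ and $e^{-2U_1}$ respectively, such that
\[
[\theta^a\partial_a,\kappa_0]=1-p_0,\qquad[\theta^a\partial_a,\kappa_1]=1 .
\]
Here $p_0$ is the projection onto constants.

For $\epsilon>0$ let $h_\epsilon$ invert $d_0$ on the part of degree one where $M\ge\epsilon$, and vanish on the orthogonal complement. Then $[d,h_\epsilon]$ is the spectral projection $1_{[\epsilon,\infty)}(M)$, and $h_\epsilon$ anticommutes with $\theta^a\partial_a$. It is bounded on $\Hh$, because it takes states of weight $e^{-2U_1}$ to states of the smaller weight $e^{-2U_0}$. The bounded operator $\kappa=h_\epsilon+P\kappa_0+P'\kappa_1$ maps test states into the domain of $\Omega$, and
\begin{equation}
[\Omega,\kappa]=1-Pp_0-1_{(0,\epsilon)}(M). \label{hom}
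\end{equation}
By closure this holds on the whole domain of $\Omega$. Letting $\epsilon\to0$, we see that every closed state is an element of $\Ph$ plus a limit of exact states. The elements of $\Ph$ are closed and orthogonal to the exact states.
\end{proof}

For the remaining two observations we multiply all states by $e^{-U}$, which removes the weight and leaves $H$ unchanged. With $\lambda=\exp(e^x)$ and $A_a=\partial_a+\partial_aU$, we then have
\[
\Omega=d(1-\Pi)+\Omega',\qquad\Omega'=\lambda\,d\,\Pi+\theta^aA_a,\qquad\chi=\Omega^\dagger .
\]
From $\partial_x\lambda=e^x\lambda$ and $\partial_x(U_0-U_1)=e^x$ one finds $[\lambda d\Pi,\phi_1A_1^\dagger]=-2e^x\lambda\,\phi_1d\Pi$. This and its adjoint are the only non-zero mixed brackets. Hence $\Comm=[d,(1-\Pi)\delta]+\Delta$, where both terms are non-negative and
\begin{align}
\Delta=[\Omega',\Omega'^\dagger]&=\lambda^2M-\partial_a\partial_a+Y-2e^x\lambda\,(\phi_1d\Pi+\Pi\delta\theta^1), \label{Delta}\\
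Y&=\sum_a\Bigl((\partial_aU)^2+(\theta^a\phi_a-\phi_a\theta^a)\,\partial_a^2U\Bigr).\nonumber
\end{align}
The $a$th term of $Y$ is at least $\frac12\cosh^2l^a-2$.

\begin{lemma}\label{trace}
The form of $L$ is bounded on $W$, and coercive there after a constant is added. The operator $e^{-tL}$ is of trace class for $t>0$.
\end{lemma}
\begin{proof}
The polar decomposition of $d_0$ and the spectral theorem express $\Cc$ as a direct integral of copies of $\mathbb C^2$. In each copy $M$ is a number $\mu$, $\Pi=\operatorname{diag}(1,0)$, and $d\Pi$ is $\sqrt\mu$ times the lower off-diagonal matrix unit. (At $\mu=0$ the two components occur separately, as $\Ph$ and $\Cc'$.) So $\Delta$ is a direct integral of matrix Schr\"odinger operators $\Delta(\mu)$ on $\Real^m$, which we take with their Friedrichs extensions. Each is a sum of $m$ commuting non-negative operators, one for each $l^a$. The matrix in the last term of (\ref{Delta}) has norm $\sqrt\mu$, so the operator belonging to $x$ is bounded below by the scalar operator
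\begin{equation}
-\partial_x^2+\tfrac12\cosh^2x-2+\lambda^2\mu-2e^x\lambda\sqrt\mu . \label{scalar}
\end{equation}

Since $2e^x\le\lambda$, the last two terms sum to at least $\mu-\sqrt\mu$ when $\mu\ge1$. Together with $\Delta(\mu)\ge0$, this gives $\Delta(\mu)\ge\mu-\sqrt\mu-2m$ for all $\mu$. Hence $\Comm\ge(1-\epsilon)[d,\delta]-C_\epsilon$ for every $\epsilon>0$, and so
\[
\re\ip{Lu}{u}\ge\re\ip{H_1u}{u}-2\epsilon\ip{[d,\delta]u}{u}+\epsilon\ip{\Comm u}{u}-C_\epsilon\|u\|^2 .
\]
For small $\epsilon$, (R1) gives coercivity on $W$. Boundedness is immediate from (R1).

We next show that $\Delta(\mu)$ has at most $C(1+E)^m$ eigenvalues in $[0,E]$, \emph{uniformly in $\mu$}. It suffices to bound the number for (\ref{scalar}) by $C(1+E)$, since the same bound is clear for the other variables. Put $\tau=\sqrt\mu\,\lambda e^{-x}$, so that the last two terms of (\ref{scalar}) become $e^{2x}(\tau^2-2\tau)$, and let
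\[
I=\{x\ge1:\ 1/32<\tau<2\}.
\]
Outside $I$ the potential is at least $\frac14\cosh^2x-C$, and on $I$ it is at least $-e^{2x}-2$. For $x\ge1$ and $\mu>0$ we have $\partial_x\log\tau=e^x-1\ge e^x/2$. Thus $I$ is an interval, possibly empty, with $\int_Ie^x\,dx\le2\log64$, and consequently $|I|\sup_Ie^x\le C$. Impose Neumann conditions at its ends, which can only lower the eigenvalues. The interval contributes at most
\[
1+|I|\,\bigl(E+2+\sup\nolimits_Ie^{2x}\bigr)^{1/2}\le C(1+E)
\]
eigenvalues. The complement contributes at most $C(1+E)$, as is seen by cutting it further at the integers. This proves the claim.

Finally, let $\Theta_1$ and $\Theta_2$ be the spectral projections in $\Hh$ of $B$ and $\Delta$ for the interval $[0,16E]$. They need not commute. If $\|u\|_W^2\le E\|u\|^2$ then $\|(1-\Theta_i)u\|\le\|u\|/4$ for $i=1,2$, so $\|\Theta_2\Theta_1u\|\ge\|u\|/2$. A subspace of such states therefore has dimension at most $4\|\Theta_2\Theta_1\|_{\rm HS}^2$, in terms of the Hilbert--Schmidt norm.

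Let $g_k$ be an orthonormal basis of functions of $l$ and $\theta$. Each unit eigenvector $e$ of $B$ with eigenvalue at most $16E$ contributes $\sum_k\|\Theta_2(e\otimes g_k)\|^2$ to the squared norm. This is at most the average of the rank of $\Theta_2(\mu)$ over the spectral measure of $e$, and hence at most $C(1+E)^m$. By (R2) the dimension is bounded by a polynomial in $E$. So the inclusion of $W$ in $\Hh$ lies in a Schatten class, as does $R=(L+c)^{-1}$ for large $c$. Then $e^{-tL}=R^k\,(L+c)^ke^{-tL}$ is of trace class, on taking $k$ large.
\end{proof}

It remains to show that $\Omega$ commutes with the resolvent, and not merely with the formal expression $L$. For any $f\in\Hh$ we regard $\Omega f$ as the element $v\mapsto\ip{f}{\chi v}$ of $W^*$, and $R$ as a map from $W^*$ to $W$.

\begin{lemma}\label{comm}
For large $c$ and every $f\in\Hh$ one has $\Omega Rf=R\,\Omega f$.
\end{lemma}
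\begin{proof}
Let $\mathfrak a$ be the form of $L+c$, and put $u=Rf$ and $w=\Omega u\in\Hh$. By (\ref{Delta}),
\begin{equation}
L=-\partial_a\partial_a+H_{\lambda^2}+Y-2e^x\lambda\,(\phi_1d\Pi+\Pi\delta\theta^1). \label{L}
\end{equation}
Apart from the first term, this is a family of bounded forms on $V$ depending smoothly on $l$. For states supported in a fixed compact set of $l$, the squared norm of $W$ is equivalent to $\int(\|v\|_V^2+\|\partial v\|^2)\,d^ml$. By mollification, every compactly supported state with this integral finite lies in $W$.

Let $\zeta\in C_c^\infty(\Real^m)$ with $0\le\zeta\le1$, and put $u_1=\zeta u$. Then $f_1=(L+c)u_1$ lies in $\Hh$. If $D_h$ is a difference quotient in one of the $l^a$, testing this equation against $D_{-h}D_hu_1$ gives
\[
\|D_hu_1\|_W\le C(\|f_1\|+\|u_1\|_W)
\]
uniformly for small $h$. So $\partial_au_1\in W$. Equation (\ref{L}) now shows that $H_{\lambda^2}u_1(l)$ lies in $\Cc$ for almost every $l$ and is square integrable. By Lemma~\ref{min}, $\int\|du_1\|_V^2\,d^ml$ is finite. Also $\partial_adu_1=d\,\partial_au_1\in\Hh$. Hence $\Omega u_1\in W$, and therefore $\zeta w\in W$.

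On test states $v$ the formal adjoint $L^\dagger$ commutes with $\chi$, so
\[
\mathfrak a(w,v)=\ip{u}{(L^\dagger+c)\chi v}=\ip{f}{\chi v}.
\]
The equality of the outer terms extends to compactly supported $v\in W$. Taking $v=\zeta^2w$ gives
\begin{align*}
\re\mathfrak a(\zeta w,\zeta w)&=\re\ip{f}{\chi(\zeta^2w)}+\bigl\||\partial\zeta|w\bigr\|^2\\
&\le\|f\|\Bigl(\|\zeta w\|_W+\bigl\||\partial\zeta|w\bigr\|\Bigr)+\bigl\||\partial\zeta|w\bigr\|^2 .
\end{align*}
Let $\zeta\to1$ with $|\partial\zeta|\le1$. By coercivity $\zeta w$ stays bounded in $W$. So $w\in W$, and $(L+c)w=\Omega f$ in $W^*$.
\end{proof}

\begin{proof}[Proof of the theorem]
Part (a) is Lemma~\ref{coh}. For (b), Lemma~\ref{comm} and the formula $e^{-tL}=\lim_n(1+tL/n)^{-n}$ show that $e^{-tL}$ commutes with $\Omega$. The same holds for $O$. A physical state $y$ is now represented by $e^{-U_0}y$. By Lemma~\ref{min} and a cut-off in $l$, the state $e^{-U_0}ry$ lies in $W$ and is annihilated by $\Omega$ and $\chi$. Hence $R(e^{-U_0}y)=e^{-U_0}ry$, and $e^{-tL}$ acts on $\Ph$ as $e^{-tH}$. Lemmas~\ref{lef}, \ref{coh} and \ref{trace} now give (\ref{main}).

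For (c), let $\beta=[\Omega,\xi]$ be the map $W\to W^*$ with form $\ip{\xi u}{\chi v}+\ip{\Omega u}{\xi^\dagger v}$. Give $W$ the norm $(\|u\|_W^2+c\|u\|^2)^{1/2}$. As $c\to\infty$ the norm of $\beta$ tends to zero, while that of $R$ stays bounded. So $L+\beta+c$ is coercive on $W$, its semigroup is of trace class as before, and its inverse is $R'=\sum_k(-R\beta)^kR$.

If $u$ and $\Omega u$ both lie in $W$, Lemma~\ref{comm} gives
\[
R\beta u=\Omega R\xi u+R\xi\Omega u,\qquad\Omega R\beta u=R\,\Omega\xi\Omega u=R\beta\,\Omega u .
\]
By induction, the second identity shows that $R'$ commutes with $\Omega$. The first shows that, on a closed state, every term of the series with $k\ge1$ is exact. So $R'$ and $R$ induce the same operator on cohomology for all large $c$, and hence so do the two semigroups. Lemma~\ref{lef} completes the proof.
\end{proof}

Suppose now that zero is isolated in the spectrum of $M$, as it is for a compact group. The last term of (\ref{hom}) then vanishes for small $\epsilon$, so $\Omega$ has closed range and $\Comm$ is invertible on the orthogonal complement of $\Ph$. This is Rogers' invertibility condition, obtained as a conclusion. The intervals $I$ also stay in a bounded set, so that $\|\cosh(l^a)u\|\le C\|u\|_W$. If the $\pi_a$ are bounded on $\Cc$, part (c) therefore allows the conventional fermion $l^a\pi_a+X^a\phi_a$ to be added to $\chi$ for arbitrary bounded $X^a$, with no condition on the matrix $[T_a,X^b]$.

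In \cite{Rog97} states are functions of $\phi$ rather than $\theta$. This lowers all ghost numbers by $m$ and multiplies the supertrace by $(-1)^m$. Reversing the sign of $\cosh l^a$ in (\ref{U}), for any $a\ge2$, changes nothing in the proof except that the zero mode of that variable becomes $\theta^a\exp(-2\cosh l^a)$. In Rogers' counting the single cohomology group can thus be placed at any of $-m,\dots,-1$. For $m\ge2$ the choice $-2$ gives (\ref{main}) as it stands, while for $m=1$ there is an overall minus sign. Zero in her counting is reached by adjoining one pure gauge variable $q^0$, with its own ghosts and multiplier. One treats $(q^0,\eta^0)$ as a further pair $(l,\theta)$, and reverses every sign except that of $\cosh x$.

Without such an addition the shift cannot be avoided by any weights $w_j(l)$ which increase with the degree $j$ in $\eta$. A zero mode built on $y\in\Ph$ at her ghost number zero must be $w_0^{-1}\theta^1\cdots\theta^my$, which is normalisable only if $\int w_0^{-1}$ is finite. But then $\int w_m^{-1}$ is finite too, and for a compact group $w_m^{-1}\theta^1\cdots\theta^m\eta^1\cdots\eta^my$ is an unwanted zero mode.

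We now verify regularity for three classes of systems. Multiplying the inner product in degree $j$ by $s^j$ replaces $\delta$ by $s\delta$ and leaves $\Ph$ unchanged, and this freedom is used in the second and third.

\emph{Compact gauge groups.} Let the $T_a$, of any order in the momenta, generate a unitary representation of a compact connected group. Let $H$ be invariant, self-adjoint and bounded below, with discrete spectrum and a polynomial bound on its eigenvalue count. Take $\D$ to be spanned by the eigenvectors of $H$ times monomials in $\eta$, and $\|u\|_V^2=\ip{(H_1+c_0)u}{u}$ with $c_0$ large. Then (R1) and (R2) follow from $H_1=H+[d,\delta]\ge H$. Each $H_\sigma+c_0$ is invertible on each finite-dimensional eigenspace of $H$, which gives (R3). This covers gauged matrix models with confining polynomial potentials, and the oscillator constraint of \cite{Rog99} with any such Hamiltonian.

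\emph{Structure functions.} Let the configuration space $Q$ be a closed manifold, and let $T_a=-iv_a$ for real vector fields with $[v_a,v_b]=f_{ab}^c(q)v_c$. Up to a phase, $d=\eta^av_a-\frac12f^c_{ab}\eta^a\eta^b\pi_c$. We require $d^2=0$, which is automatic if the $v_a$ are pointwise independent. Let $H$ be a second order operator commuting with $d$, whose principal symbol is a real scalar $h(k)$, positive on the non-zero covectors $k$ annihilating all the $v_a$.

The symbol of $H_1$ is $h(k)+s\sum_a(v_a\cdot k)^2$, which by compactness is positive for large $s$. Then every $H_\sigma$ is strongly elliptic. Take $\D$ to be the smooth states and $V$ the first Sobolev space. G\aa rding's inequality gives (R1), Weyl's law gives (R2), and elliptic regularity for $H_\sigma^\dagger$ gives (R3). The gauge orbits need not be closed.

Suitable Hamiltonians always exist when the $v_a$ frame the connected fibres of a fibration $Q\to N$, whether or not it has a section. Any Schr\"odinger operator on $N$ can be written as $-\sum_iZ_i^2+Z_0$ plus a potential, with finitely many vector fields $Z_i$. Lift these fields to $Q$ and replace them by Lie derivatives acting on forms along the fibres. The result commutes with $d$, and (\ref{main}) is the partition function on $N$.

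\emph{Non-compact gauge groups.} Let any connected Lie group $G$ act smoothly and properly on $Q$, with $Q/G$ compact. Let $H$ be an invariant scalar second order operator whose symbol is as in the previous example. If $K$ is a maximal compact subgroup, then $G/K$ is diffeomorphic to a Euclidean space, and by Abels' theorem \cite{Abe} there is a smooth equivariant map $\rho:Q\to G/K$. Choose invariant metrics on $Q$, on $G/K$ and on the bundle $Q\times\mathfrak g$, and an invariant metric connection $\nabla$. All invariant tensors on $Q$ are bounded.

Let $b$ be the squared Euclidean radius on $G/K$, and put $F=\int_0^b dz/\nu(z)$ with $\nu$ smooth and positive. Then
\[
|\nabla F|=\frac{|\nabla b|}{\nu(b)},\qquad
\frac{|\nabla^2F|}{|\nabla F|^2}\le\nu(b)\frac{|\nabla^2b|}{|\nabla b|^2}+|\nu'(b)| .
\]
Write $\varrho$ for the Riemannian distance from the origin. By making $\nu$ tend to zero fast enough, with $\nu'\to0$, we arrange that $|\nabla^2F|=o(|\nabla F|^2)$, and that $|\nabla F|\ge e^\varrho$ and $F\ge\varrho^2$ outside a compact set. Let $\D$ be the compactly supported smooth states, with weight $e^{-2S}$ where $S=F\circ\rho$. Volumes grow at most exponentially in $\varrho$, so $\Ph$ is the space of square integrable functions on $Q/G$.

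Multiply states by $e^{-S}$, and set $\omega^2=1+|\nabla F|^2\circ\rho$ and $\|u\|_V^2=\|\nabla u\|^2+\|\omega u\|^2$. The operator $[d,\delta]$ becomes $s$ times the sum of the unweighted operator, the potential $|dS|^2$, and a matrix bounded by $C(|\nabla F|+|\nabla^2F|)\circ\rho$. Since $\rho$ is equivariant and $G$ is transitive on $G/K$, the length $|dS|$ is bounded above and below by multiples of $|\nabla F|\circ\rho$. The quadratic form of $H$ changes by at most $\epsilon\|\nabla u\|^2+C_\epsilon\|\omega u\|^2$. For large $s$ the unweighted operator $H_1$ is uniformly strongly elliptic, and $s|dS|^2$ dominates these errors up to a constant. This gives (R1).

For (R2), cover $Q$ with bounded overlap by translates of one smooth relatively compact open set. Only polynomially many of them meet the region $\omega^2\le CE$, and each has polynomially many Neumann eigenvalues below $CE$.

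For (R3), let $u$ be orthogonal to $(H_\sigma+c_0)\D$. It is smooth by ellipticity. As $Q$ is complete there are cut-offs $\zeta_n\to1$ with $|\nabla\zeta_n|\le1/n$, and pairing the equation with $\zeta_n^2u$ gives
\[
\gamma\|\zeta_nu\|_V^2\le Cn^{-1}\|u\|\,\|\zeta_nu\|_V+Cn^{-2}\|u\|^2 .
\]
Hence $u=0$. The same argument for the adjoint shows that every smooth invariant function lies in the domain of $H_1$. So the eigenvalues entering (\ref{main}) are exactly those of $H$ on smooth invariant functions, and they do not depend on $F$.

Several matters lie outside the theorem. It assumes a nilpotent quantum charge and a BRST-invariant Hamiltonian, and so says nothing about anomalies. It concerns the operator supertrace in imaginary time, and no measure on paths has been constructed. The fermion is an adjoint for an auxiliary positive inner product, and no reality property is claimed for the indefinite BRST pairing. Finally, regularity has not been verified for field theories, or for constraints quadratic in the momenta with continuous spectrum, such as those of reparametrisation invariant systems. For the latter it would now suffice to find an inner product in the minimal sector satisfying (R1)--(R3) in which the desired physical states are the normalisable solutions of the constraints.

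\end{document}
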